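# Forbidden ordered forests and almost linear anticomplete pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call an ordered graph $H$ *tame* if, for some fixed $\varepsilon>0$, all $n$-vertex $H$-free ordered graphs of maximum degree at most $\varepsilon n$ contain two anticomplete sets of size $n^{1-o(1)}$. Pach and Tomon showed that monotone paths and ordered matchings are tame, and that some four-vertex ordered trees are not. We characterize the tame ordered graphs by eight explicit tests, one for each canonical ordering of the edges of a complete graph.

The main tool is an embedding lemma for forests in sparse multipartite graphs. It also answers, up to a subpolynomial factor, the question of Scott, Seymour and Spirkl of which graphs have the strong transversal property.

## 1 Introduction

An *anticomplete pair of size $m$* consists of two disjoint vertex sets, each with at least $m$ vertices, with no edge between them. Finding such pairs in sparse graphs is a standard route to cases of the Erdős–Hajnal conjecture. Pairs of linear size exist when an induced path [2] or caterpillar [7] is excluded, and Chudnovsky, Scott, Seymour and Spirkl [3] proved that they exist when any induced forest is excluded.

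Ordered graphs behave differently. An *ordered graph* has a linear order on its vertices, and it is *$H$-free* if it has no order-preserving induced copy of $H$. Fox [5] showed that excluding the monotone three-vertex path does not force linear pairs. We say that $H$ is *tame* if there is $\varepsilon>0$ such that, for every $c>0$ and all sufficiently large $n$, every $n$-vertex $H$-free ordered graph of maximum degree at most $\varepsilon n$ has an anticomplete pair of size $n^{1-c}$.

Pach and Tomon [8] proved that monotone paths and ordered matchings are tame. Scott, Seymour and Spirkl [11] obtained pairs of size $n^{1-c}$ for every ordered forest, but with $\varepsilon$ depending on $c$. This dependence is sometimes necessary: the trees with edge sets $\{12,13,14\}$ and $\{23,13,14\}$ are not tame [9]. These results leave open which ordered graphs are tame, and we settle this problem.

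An *edge-ordering* of a finite set $I$ of integers is a linear order $\prec$ on the two-element subsets of $I$. We call larger pairs *heavier*. A forest $F$ with $V(F)\subseteq I$ *fits* $\prec$ if, for all distinct non-adjacent $u,v$ in the same component, some edge of the $u$–$v$ path is heavier than $uv$. The eight *canonical* edge-orderings compare pairs $\{i<j\}$ lexicographically, by one of the keys $(\pm i,\pm j)$ or $(\pm j,\pm i)$. An edge of an ordered graph is *short* if its ends are consecutive.

**Theorem 1.1.** *An ordered graph $H$ on $[h]$ is tame if and only if $H$ is a forest and, for each canonical edge-ordering $\prec$, there is a (possibly empty) matching $M$ of short edges such that $H-M$ fits $\prec$.*

Each of the three pairs in a triple is the heaviest one in some canonical ordering. Hence the edges of a tame graph that are not short form a matching. For forests in which no two short edges meet, this condition is also sufficient.

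In general $M$ depends on $\prec$. The claw $\{12,23,24\}$ is tame: delete $23$ if the last pair of a triple is the heaviest, and delete $12$ otherwise. The tree $\{12,23,14,25\}$ is not tame, since in the first case both $12$ and $23$ would have to be deleted.

Our method also applies to unordered graphs. A *blockade* of length $k$ is a sequence $(B_1,\dots,B_k)$ of disjoint non-empty vertex sets, called *blocks*. It has *width* $W$ if every block has size $W$. Such a blockade is *$\varepsilon$-coherent* if each vertex has at most $\varepsilon W$ neighbours in each other block, and no two blocks contain the two sides of an anticomplete pair of size $\varepsilon W$.

A $k$-vertex graph $H$ has the *strong transversal property* if, for some $\varepsilon>0$, every $\varepsilon$-coherent blockade of length $k$ contains a *transversal* copy of $H$, that is, an induced copy with one vertex in each block. Scott, Seymour and Spirkl [12] asked which graphs have this property. They showed that paths and long brooms do, and that stars with at least three leaves and certain double brooms do not. We give an exact answer when $\varepsilon$ is allowed to be $W^{-o(1)}$.

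**Theorem 1.2.** *Let $H$ be a graph on $k\ge2$ vertices.*

1. *Suppose that $H$ is a forest and every edge-ordering of $[k]$ is fitted by a forest isomorphic to $H$. Then there is $C$ such that every $\exp(-C\sqrt{\ln W\ln\ln W})$-coherent blockade of length $k$ and width $W\ge16$ contains a transversal copy of $H$.*
2. *Otherwise there is $c>0$ such that, for all large $W$, some $W^{-c}$-coherent blockade of length $k$ and width $W$ contains no transversal copy of $H$.*

The condition in part 1 is therefore necessary for the strong transversal property. We do not prove that it is sufficient for constant $\varepsilon$, and that case remains open. The condition does hold far beyond brooms.

**Corollary 1.3.** *Let $T$ be a tree and $r\in V(T)$, and obtain $T_\ell$ by attaching a path with $\ell$ edges at $r$. For all large $\ell$, the tree $T_\ell$ satisfies part 1 of Theorem 1.2.*

Section 2 collects the tools and constructions, Section 3 contains the proofs, and Section 4 discusses what remains open.

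## 2 Preliminaries

A blockade $(A_1,\dots,A_k)$ is *$\lambda$-sparse* if every vertex of $A_i$ has at most $\lambda|A_j|$ neighbours in $A_j$, for all $i\ne j$. A blockade of width $W$ is *$\delta$-cohesive* if no two blocks contain the two sides of an anticomplete pair of size $\delta W$.

Let $F$ be a graph with $V(F)\subseteq[k]$. A *copy* of $F$ in $(A_1,\dots,A_k)$ is a choice of $x_i\in A_i$ for $i\in V(F)$ such that $x_ix_j$ is an edge exactly when $ij\in E(F)$. Note that every subtree of a forest that fits $\prec$ also fits $\prec$.

We use the following two results.

**Theorem 2.1** ([11]). *For every ordered forest $H$ and $c>0$ there is $\eta>0$ such that every $H$-free ordered graph on $N\ge2$ vertices has a vertex of degree at least $\eta N$ or an anticomplete pair of size $\eta N^{1-c}$.*

**Theorem 2.2** (Leeb; see [10]). *For every $h$ there is $K$ such that every edge-ordering of a set of $K$ integers is canonical on some $h$-element subset.*

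The next lemma is a routine use of regularity. What matters is that $\varepsilon$ does not depend on $\gamma$.

**Lemma 2.3.** *For every ordered graph $H$ on $[h]$ and every $K\geq 2$ there is $\varepsilon>0$ with the following property. For every $\gamma\in(0,1)$ there is $\alpha>0$ such that every sufficiently large $n$-vertex $H$-free ordered graph of maximum degree at most $\varepsilon n$ has a $\gamma$-sparse blockade $B_1<\dots<B_K$ of width at least $\alpha n$.*

*Proof.* Choose $L$ such that every red–blue colouring of the edges of $K_L$ has a red $K_h$ or a blue $K_K$. Put $\varepsilon=1/(16L^3)$ and $\gamma'=\gamma/(4K)$. By the induced embedding lemma (see [1]), there is $\zeta\le1/(8L^4)$ such that any $h$ large, pairwise $\zeta$-regular sets with densities in $[\gamma',1/2]$ contain a copy of every graph on $[h]$.

Take $L$ disjoint intervals of size $\lfloor n/L\rfloor$. Szemerédi's regularity lemma [13] gives a bounded number $m$ of disjoint parts of equal size, each inside an interval and together covering at least half of each interval, with at most $\zeta m^2$ pairs of parts not $\zeta$-regular.

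Choose one part uniformly at random from each interval. The parts chosen from two given intervals form an irregular pair with probability at most $4\zeta L^2$. Their expected density is at most $4\varepsilon L$, so it exceeds $1/2$ with probability at most $8\varepsilon L$. By the union bound, we can choose parts $U_1<\dots<U_L$ that are pairwise $\zeta$-regular with densities at most $1/2$.

Colour a pair red if its density is at least $\gamma'$, and blue otherwise. A red $K_h$ would give an ordered copy of $H$, so there is a blue $K_K$. From each of its parts $U_i$, delete the vertices with more than $2K\gamma'|U_j|$ neighbours in another of its parts $U_j$. At least half of $U_i$ remains, and subsets of size $\lceil|U_i|/2\rceil$ form the required blockade. ∎

The negative results start from the random graphs of Erdős [4].

**Lemma 2.4.** *Let $g\ge3$ and $0<c<1/(2g)$. For all large $N$ there is an $N$-vertex graph with maximum degree at most $N^{3c}$, no cycle of length at most $g$, and no anticomplete pair of size $N^{1-c}$.*

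*Proof.* Take $G(2N,p)$ with $p=N^{2c-1}$. The degree bound holds with high probability by Chernoff's inequality. The expected number of cycles of length at most $g$ is at most $g(2N^{2c})^g=o(N)$. With $m=\lceil N^{1-c}\rceil$, the probability of an anticomplete pair of size $m$ is at most $(2N)^{2m}e^{-pm^2}=o(1)$. Delete $N$ vertices, including one from each cycle of length at most $g$. ∎

The following construction is a common form of those in [5, 9, 12].

**Lemma 2.5.** *For every $k\ge2$ there is $c\in(0,1/2)$ with the following property. For every edge-ordering $\prec$ of $[k]$ and all large $W$, there is a graph of maximum degree at most $W^{1/2}$ whose vertex set is partitioned into a $W^{-c}$-cohesive blockade of length $k$ and width $W$, such that every forest with a copy in this blockade fits $\prec$.*

*Proof.* List the pairs as $e_1\prec\dots\prec e_q$ and put $c_0=1/(9(k+1)^q)$. Let $R$ be given by Lemma 2.4 with parameters $g=3$, $c_0$ and $N=kW$. Partition $V(R)$ into $k$ blocks of size $W$.

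Let $G_0$ be edgeless. Obtain $G_s$ from $G_{s-1}$ by adding the following edges between the two blocks indexed by $e_s$: the edges of $R$, and all pairs joined in $G_{s-1}$ by a path of length less than $k$.

Put $z_s=\Delta(G_s)+N^{3c_0}$. Then $z_s\le 2z_{s-1}+z_{s-1}^k\le z_{s-1}^{k+1}$ for large $W$, so $\Delta(G_q)\le N^{1/3}\le W^{1/2}$. The edges of $R$ make the blockade $W^{-c_0/2}$-cohesive in $G_q$.

Suppose a forest $F$ has a copy in $G_q$, and let $uv=e_s$ be a non-adjacent pair in one component of $F$. If all edges of the $u$–$v$ path were lighter than $e_s$, then the copy of this path would lie in $G_{s-1}$. Its ends would be adjacent in $G_s$, a contradiction. ∎

## 3 Proof of the main theorems

Our main lemma is a converse to Lemma 2.5. It says that every sufficiently sparse and cohesive blockade contains all the trees that fit some edge-ordering.

**Lemma 3.1.** *For every $k\ge2$ there is $C$ with the following property. Let $t\ge1$ be an integer, let $0<\beta\le1/4$, and put*
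$$\delta=\big(\beta\,(2t)^{-t}\,W^{-1/t}\big)^{C}.$$
*Let $(B_1,\dots,B_k)$ be a $(\beta^C/t)$-sparse, $\delta$-cohesive blockade of width $W$. Then there are sets $A_i\subseteq B_i$ with $|A_i|\ge\delta W$, and an edge-ordering $\prec$ of $[k]$, such that:*

*(a) $(A_1,\dots,A_k)$ is $\beta/(4kt)$-sparse;*

*(b) if $X_i\subseteq A_i$ and $|X_i|\ge\beta|A_i|$ for all $i$, then every tree that fits $\prec$ has a copy in $(X_1,\dots,X_k)$.*

We first deduce the results of the introduction, and then prove the lemma.

**Proof of Theorem 1.1.** *Necessity.* If $H$ has a cycle, then Lemma 2.4 with $g=h$ shows that $H$ is not tame. So let $H$ be a forest, and let $\prec$ be a canonical ordering for which no suitable matching exists.

Given $\varepsilon\in(0,1)$, apply Lemma 2.5 with $k=\lceil2/\varepsilon\rceil$ and the ordering $\prec$ on $[k]$. Order the $n=kW$ vertices block by block, and turn each block into a clique. The maximum degree is at most $2W\le\varepsilon n$. An anticomplete pair of size $kW^{1-c}$ would contain one of size $W^{1-c}$ with each side inside a block. This is impossible both for equal and for distinct blocks. Hence, for large $W$, there is no anticomplete pair of size $n^{1-c/2}$.

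Suppose the graph contains $H$. Since $H$ is triangle-free, each block contains at most two of its vertices. The pairs that share a block form a matching $M$ of short edges. Since $H$ is a forest, each component of $H-M$ has at most one vertex in each block. Canonical orderings are preserved by increasing maps, so Lemma 2.5 shows that each component fits $\prec$. This is a contradiction, so $H$ is not tame.

*Sufficiency.* Take $K\ge\max(h,2)$ from Theorem 2.2, and then $\varepsilon$ from Lemma 2.3. Both depend only on $H$. Let $0<c<1$, and let $G$ be an $H$-free ordered graph on $n$ vertices with maximum degree at most $\varepsilon n$, where $n$ is large. Suppose that $G$ has no anticomplete pair of size $n^{1-c}$.

Let $\eta\le1$ be given by Theorem 2.1 for $H$ and $c/4$, and let $C$ be given by Lemma 3.1 for $k=K$. Put
$$\beta=\eta/16,\qquad t=\lceil4C/c\rceil,\qquad\gamma=\beta^C/t.$$
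Lemma 2.3 gives a $\gamma$-sparse blockade $B_1<\dots<B_K$ of width $W\ge\alpha n$. With $\delta$ as in Lemma 3.1, we have $\delta W=\Omega(n^{1-c/4})$, so $\delta W\ge2n^{1-c/2}$. In particular the blockade is $\delta$-cohesive. Take $A_1,\dots,A_K$ and $\prec$ from Lemma 3.1.

We show that each $G[A_i]$ is dense. If $X\subseteq A_i$ and $|X|\ge|A_i|/2$, then
$$\eta|X|^{1-c/4}\ge\eta n^{1-3c/4}\ge n^{1-c},$$
so Theorem 2.1 gives a vertex of degree at least $\eta|X|$ in $G[X]$. Deleting such vertices one at a time shows that $G[A_i]$ has at least $\eta|A_i|^2/4=4\beta|A_i|^2$ edges. Hence at least $2\beta|A_i|$ vertices of $A_i$ have at least $2\beta|A_i|$ later neighbours in $A_i$. The same holds for earlier neighbours.

Choose an $h$-element set $I\subseteq[K]$ on which $\prec$ is canonical, and let $M$ be the matching for this canonical ordering. Let $f:[h]\to I$ be a non-decreasing map that identifies exactly the two ends of each edge of $M$. These ends lie in different components of $H-M$. Thus $f$ maps each component to a tree that fits $\prec$.

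We embed the components one at a time, sending each vertex $v$ to some $x_v\in A_{f(v)}$. For a vertex $v$ of the current component, with $i=f(v)$, define a set of candidates as follows.

- If $v$ is not covered by $M$, take all of $A_i$.
- If $uv\in M$ and $u$ is not yet embedded, take the vertices of $A_i$ that have at least $2\beta|A_i|$ neighbours in $A_i$ on the side where $u$ must go.
- If $uv\in M$ and $u$ is embedded, take the neighbours of $x_u$ in $A_i$ on the side where $v$ must go.

In each case there are at least $2\beta|A_i|$ candidates. Obtain $X_i$ by deleting the neighbours of all embedded vertices that lie outside $A_i$. By (a), $|X_i|\ge\beta|A_i|$. Put $X_i=A_i$ for the other blocks, and use (b) to embed the component.

The edges between the images of different components are exactly the images of the edges of $M$, and the order is preserved. So $G$ contains $H$, a contradiction. ∎

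**Proof of Theorem 1.2.** For part 1, apply Lemma 3.1 with $\beta=1/4$ and $t=\lceil\sqrt{\ln W/\ln\ln W}\,\rceil$. Both $\delta$ and $\beta^C/t$ are at least $\exp(-O(\sqrt{\ln W\ln\ln W}))$, as required. Take a forest isomorphic to $H$ that fits $\prec$. Embed its components one at a time using (b), each time avoiding the neighbours of the vertices already embedded. By (a), this removes at most $|A_i|/16$ vertices from each unused block $A_i$.

For part 2, if $H$ has a cycle, partition the graph from Lemma 2.4, with $g=k$ and $N=kW$, into $k$ equal blocks. If $H$ is a forest, apply Lemma 2.5 to an edge-ordering that is fitted by no forest isomorphic to $H$. ∎

**Proof of Corollary 1.3.** We first show that every rooted tree has a numbering that fits any given canonical ordering. By reversing the numbers, we may assume that the key is $(\pm i,\pm j)$.

- For the keys $(i,\pm j)$, number children before their parents. If $u<v$ are non-adjacent, then the edge of the $u$–$v$ path at $v$ has both ends larger than $u$.
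- For $(-i,-j)$, number parents before their children. If $u<v$ are non-adjacent, then either the path contains a vertex smaller than $u$, or its first edge is $uu'$ with $u<u'<v$.
- For $(-i,j)$, we can give the root either the first or the last number, as we wish. Give these two numbers to the ends of an edge at the root, which makes that edge the heaviest pair. Then apply induction to its two sides.

Let $T^+$ consist of two copies of $T$ and an edge joining their roots $r$. Let $\prec$ be an edge-ordering of $[k]$, where $k=|V(T_\ell)|$, and let $ab$ be its heaviest pair. For large $\ell$, Theorem 2.2 gives a tree $J\cong T^+$ on a subset of $[k]\setminus\{b\}$ that fits $\prec$.

A *greedy path* through a set starts at a given element and always takes the heaviest pair leading to an unvisited element. Such a path fits $\prec$. Follow the greedy path from $a$ through $[k]\setminus\{b\}$ until it first meets $J$. The union of this initial segment with $J$ fits $\prec$ as well.

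This union contains a subtree $J'$ consisting of a copy of $T$ and a pendant path from its root to $a$: use the copy of $T$ that the segment does not meet. Join $J'$ by the edge $ab$ to the greedy path from $b$ through $[k]\setminus V(J')$. The resulting tree is isomorphic to $T_\ell$, and it fits $\prec$ because $ab$ is the heaviest pair. ∎

It remains to prove the main lemma. We shrink the blocks until neither the set of trees present nor the maximum degrees can be reduced cheaply. These two steps are versions of the support-invariance of [3] and the shrink-resistance of [11].

We then join two trees along the pair of blocks with the largest degree. To do so we collect copies of one tree until they cover a good part of one block while missing a constant fraction of the others, a device used in [7] and [3]. The new difficulty is that the other vertices of a copy might dominate the neighbourhood of its root. Claim 2 overcomes this by sampling, with a union bound of the kind used for $\varepsilon$-nets [6].

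**Proof of Lemma 3.1.** Let $P$ be the number of trees whose vertex set is a subset of $[k]$. Put
$$\xi=\frac1{4k^2tW^{1/t}},\qquad\theta=(32t)^{-t},\qquad p=\frac{W^{-k/t}}{16},\qquad\omega=\frac{\beta\xi\theta p}{8k},$$
and $\lambda_s=(\beta/2)^{P-s}\beta/(4kt)$. Since $\beta\le1/4$ and $t(32t)^t\le(2t)^{6t}$, we can choose $C=C(k)$ so that $\beta^C/t\le\lambda_0$ and $\delta\le\omega^P/2$.

*Stabilizing the trees.* Say that a blockade $(A_1,\dots,A_k)$ with $A_i\subseteq B_i$ has *level $s$* if it is $\lambda_s$-sparse, $|A_i|\ge\omega^sW$ for all $i$, and at least $s$ of the $P$ trees have no copy in it. The given blockade has level $0$, and no level exceeds $P$.

Fix a blockade $\mathcal A=(A_1,\dots,A_k)$ of the largest possible level $s$. Then $|A_i|\ge\delta W$ and (a) holds. For $X\subseteq A_i$ write $\mu(X)=|X|/|A_i|$.

**Claim 1.** *Let $F$ be a tree with a copy in $\mathcal A$, and let $r\in[k]$. Let $X_i\subseteq A_i$ satisfy $\mu(X_r)\ge\omega$ and $\mu(X_i)\ge\beta$ for $i\ne r$. Then $F$ has a copy in $(X_1,\dots,X_k)$.*

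*Proof.* For $i\ne r$, there are at most $(\lambda_s/\beta)|X_r||X_i|$ edges between $X_r$ and $X_i$. Delete from $X_i$ the vertices with more than $(2\lambda_s/\beta)|X_r|$ neighbours in $X_r$. At least half of $X_i$ remains.

The resulting blockade is $\lambda_{s+1}$-sparse, because $\lambda_{s+1}=2\lambda_s/\beta$, and its blocks have size at least $\omega^{s+1}W$. Every tree absent from $\mathcal A$ is absent from it. If $F$ were absent too, it would have level $s+1$. ∎

*Stabilizing the degrees.* For sets $D_i\subseteq A_i$ and $i\ne j$, let
$$d_{ij}=\max_{x\in D_i}\mu(N(x)\cap D_j).$$
Start with $D_i=A_i$. Whenever some positive $d_{ij}$ can be reduced to at most half its value by deleting a set with $\mu\le\xi$ from each of $D_i$ and $D_j$, make this deletion.

The numbers $d_{ij}$ never increase, and a positive one lies in $[1/W,1]$. So there are at most $k^2(\log_2W+1)\le2k^2tW^{1/t}=1/(2\xi)$ steps, and at the end $\mu(D_i)\ge1/2$. In particular $|D_i|\ge\delta W$, so cohesion gives
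$$0<d_{ij}\le\lambda_s\le\frac1{16kt}.$$

From now on $D_i$ and $d_{ij}$ denote the final values. Let $\prec$ be an edge-ordering of $[k]$ along which $\max(d_{ij},d_{ji})$ is non-decreasing.

**Claim 2.** *Let $F$ be a tree with a copy in $\mathcal A$, let $a\in V(F)$ and $b\in[k]\setminus V(F)$, and put $d=d_{ab}$. Suppose that $d_{bv}\le d$ for all $v\in V(F)$. Let $Y\subseteq D_b$ with $\mu(Y)\le\xi$. Then $F$ has a copy $\mathbf x=(x_v)$ in $(D_1,\dots,D_k)$ such that the set*
$$\Pi(\mathbf x)=\{y\in D_b\setminus Y:\ y\text{ is adjacent to }x_a\text{ and to no other }x_v\}$$
*satisfies $\mu(\Pi(\mathbf x))\ge pd$.*

*Proof.* Let $R$ be the set of $x\in D_a$ with $\mu(N(x)\cap D_b\setminus Y)>d/2$. Then $\mu(R)>\xi$, since otherwise deleting $R$ and $Y$ would halve $d_{ab}$.

Put $m=\lfloor1/(4td)\rfloor$, so that $1/(8t)\le md\le1/(4t)$. Sample $t$ groups of $m$ vertices each, all independently and uniformly from $A_b$. Say that a subset of $A_b$ is *hit* if it contains a vertex from every group.

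For $x\in R$, a given group meets $N(x)\cap D_b\setminus Y$ with probability at least
$$1-(1-d/2)^m\ge md/4\ge1/(32t).$$
So this set is hit with probability at least $\theta$. Let $R'$ consist of those $x\in R$ for which it is hit. The random variable $|R'|/|R|$ lies in $[0,1]$ and has mean at least $\theta$. Hence $|R'|\ge\theta|R|/2$ with probability greater than $\theta/2$.

On the other hand, if $\mu(\Pi(\mathbf x))<pd$, then $\Pi(\mathbf x)$ is hit with probability at most
$$(mpd)^t\le\Big(\frac p{4t}\Big)^t=W^{-k}(64t)^{-t}.$$
There are at most $W^k$ copies $\mathbf x$, and $(64t)^{-t}\le\theta/2$. We can therefore fix a sample such that $\mu(R')\ge\xi\theta/2\ge\omega$, and such that $\Pi(\mathbf x)$ is hit only if $\mu(\Pi(\mathbf x))\ge pd$.

Let $S$ be the set of sampled vertices that lie in $D_b$. Put $X_a=R'$, put $X_v=D_v\setminus N(S)$ for $v\in V(F)\setminus\{a\}$, and put $X_i=D_i$ for the other indices. For $v\in V(F)\setminus\{a\}$ we have
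$$\mu(X_v)\ge1/2-tmd\ge1/4\ge\beta.$$
By Claim 1, $F$ has a copy $\mathbf x$ in $(X_1,\dots,X_k)$.

Since $x_a\in R'$, every group contains a neighbour of $x_a$ in $D_b\setminus Y$. These neighbours belong to $S$, so they are adjacent to no other vertex of the copy. Thus $\Pi(\mathbf x)$ is hit, and the claim follows. ∎

**Claim 3.** *Every tree $F$ that fits $\prec$ has a copy in $\mathcal A$.*

*Proof.* We use induction on $|V(F)|$, the case of one vertex being trivial. Let $ab$ be the heaviest pair in $V(F)$, named so that $d:=d_{ab}\ge d_{ba}$. Then $d_{uv}\le d$ for all distinct $u,v\in V(F)$. Since $F$ fits $\prec$, the pair $ab$ is an edge. Let $F_a$ and $F_b$ be the components of $F-ab$ containing $a$ and $b$. Both fit $\prec$, so both have copies in $\mathcal A$.

Put $\ell=\lfloor1/(4kd)\rfloor\ge1/(8kd)$ and start with $Y=\emptyset$. While $\mu(Y)\le\xi$ and fewer than $\ell$ copies have been chosen, apply Claim 2 to $F_a$ and add the resulting set $\Pi(\mathbf x)$ to $Y$. The added sets are disjoint, so at the end
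$$\mu(Y)\ge\min(\xi,\ell pd)\ge\min\big(\xi,p/(8k)\big)\ge\omega.$$

Let $Q$ be the union of the chosen copies of $F_a$, so that $|Q|\le k\ell$. Put $X_b=Y$, put $X_v=D_v\setminus N(Q)$ for $v\in V(F_b)\setminus\{b\}$, and put $X_i=D_i$ for the other indices. For $v\in V(F_b)\setminus\{b\}$ we have
$$\mu(X_v)\ge1/2-k\ell d\ge1/4\ge\beta.$$
By Claim 1, $F_b$ has a copy $(y_v)$ in $(X_1,\dots,X_k)$.

The vertex $y_b$ belongs to the set $\Pi(\mathbf x)$ added for one of the chosen copies $\mathbf x$. So it is adjacent to $x_a$ and to no other vertex of $\mathbf x$. The other vertices $y_v$ have no neighbour in $Q$. Hence the two copies together form a copy of $F$. ∎

Claims 1 and 3 give (b), since $\beta\ge\omega$. This completes the proof of Lemma 3.1. ∎

## 4 Conclusions

Theorem 1.2 reduces the search for graphs without the strong transversal property to a search for edge-orderings, at least where the failure is polynomial. For example, make $\{1,2\}$ the heaviest pair, and make the other pairs that meet $\{1,2\}$ the lightest. A spanning tree fits this ordering only if $12$ is an edge whose ends both have degree at most two. Hence a tree on at least three vertices with no vertex of degree two does not have the property.

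The natural next step is to remove the subpolynomial loss.

**Question 4.1.** Does every forest satisfying the condition in part 1 of Theorem 1.2 have the strong transversal property?

Our proof loses a factor of $\log W$ when it stabilizes the degrees. The larger loss comes from the union bound over all copies in Claim 2, and a positive answer would seem to need a replacement for that step.

In Theorem 1.1 the error term is inherited from Theorem 2.1, which we use only to find many edges inside each block. For monotone paths the correct size is $n/\log n$ [5, 8], which suggests the following.

**Question 4.2.** For every tame $H$, is there $\varepsilon>0$ such that $n$-vertex $H$-free ordered graphs of maximum degree at most $\varepsilon n$ have anticomplete pairs of size $n/(\log n)^{O(1)}$?
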